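\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\PMTT}{\mathsf{PMTT}}
\newcommand{\HL}{\mathsf{HL}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
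\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\uh}{{\upharpoonright}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Wide}{Wide}

\begin{document}

\title{Coloring trees and variable words without weak K\"onig's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov and Patey proved that the tree theorem for pairs, $\TT^2_2$, does not imply $\ACA_0$. Their theorem has since been extended in two directions. First, $\TT^2_2$ does not even imply $\WWKL_0$. Second, neither the product form of Milliken's tree theorem for height $2$ nor the Carlson--Simpson lemma for $1$-variable words implies $\ACA_0$. We prove a common strengthening: the last two principles hold together in an $\omega$-model containing no computably bounded diagonally noncomputable function. In particular, they imply neither $\WKL_0$ nor $\WWKL_0$. We also show that both can fail in an $\omega$-model of $\WKL_0+\TT^2_2$. The main proof uses a family of forcing notions indexed by minimal left ideals of ultrafilters on words.
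\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Reverse mathematics measures a theorem by the set existence axioms needed to prove it. One works over the base system $\RCA_0$, whose $\omega$-models are the Turing ideals, and compares the theorem with benchmarks such as
\[
\RCA_0<\WWKL_0<\WKL_0<\ACA_0 .
\]
Here $\ACA_0$ provides Turing jumps, $\WKL_0$ provides paths through infinite binary trees, and $\WWKL_0$ provides paths through binary trees of positive measure; see Simpson \cite{Simpson}. Seetapun \cite{SS} showed that Ramsey's theorem for pairs, $\RT^2_2$, does not imply $\ACA_0$. Much later, Liu \cite{Liu12,Liu15} showed that it implies neither $\WKL_0$ nor $\WWKL_0$. This paper extends Liu's conclusion to stronger partition theorems.

One such theorem is due to Chubb, Hirst, and McNicholl \cite{CHM}.

\begin{statement}[Tree theorem for pairs ($\TT^2_k$)]
Every $k$-coloring of the pairs $\sigma\prec\tau$ in $2^{<\omega}$ is constant on the comparable pairs of some set order-isomorphic to $2^{<\omega}$.
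\end{statement}

Patey \cite{PateyTT} showed that $\TT^2_2$ is strictly stronger than $\RT^2_2$, and the main theorem of Dzhafarov and Patey \cite{DP} is that it does not imply $\ACA_0$. The branches of a solution to $\TT^2_2$ grow independently of one another. The tree theorems used in structural Ramsey theory ask for more, namely that the branches be synchronized.

\begin{definition}\
\begin{enumerate}
\item A \emph{forest} $T$ is a disjoint union of finitely many rooted, finitely branching trees $T_0,\dots,T_{d-1}$ of height $\omega$ without leaves. Its $l$th level is $T(l)$.
\item A \emph{strong subforest of height $\alpha\le\omega$} is a union $U$ of sets $U(i)\subseteq T(l_i)$ for $i<\alpha$, where $l_0<l_1<\cdots$, with the following properties. The set $U(0)$ has exactly one node in each $T_t$. For $i+1<\alpha$, the set $U(i+1)$ consists of exactly one extension of each immediate successor of each node of $U(i)$.
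\end{enumerate}
\end{definition}

\noindent Forests and subforests are coded by the sequence of their finite levels, together with the order. Thus our computable forests are computably bounded.

\begin{statement}[Product form of Milliken's tree theorem ($\PMTT^n$) \cite{Milliken}]
For every finite coloring of the strong subforests of height $n$ of a forest, there is a strong subforest of height $\omega$ whose strong subforests of height $n$ all have the same color.
\end{statement}

\noindent The case $n=1$ is the Halpern--L\"auchli theorem \cite{HL}, which we denote by $\HL$.

\begin{definition}
Let $A$ be a non-empty finite alphabet and let $\alpha\le\omega$.
\begin{enumerate}
\item An \emph{$\alpha$-variable word} is a word over $A\sqcup\{x_i:i<\alpha\}$ in which every $x_i$ occurs, with first occurrences in increasing order. It is required to be finite if $\alpha$ is. It is \emph{ordered} if all occurrences of $x_i$ precede those of $x_{i+1}$.
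\item If $W$ is an $\alpha$-variable word and $u$ is a word of length at most $\alpha$, then $W[u]$ is obtained by cutting $W$ before the first occurrence of $x_{|u|}$, if there is one, and replacing each $x_i$ by $u(i)$.
\end{enumerate}
\end{definition}

\begin{statement}[Carlson--Simpson lemma ($\CSL^n$) \cite{CS}]
For every $A$ and every finite coloring of the $n$-variable words over $A$, there is an $\omega$-variable word $W$ such that $W[u]$ has the same color for all $n$-variable words $u$.
\end{statement}

\begin{statement}[Ordered variable word theorem ($\OVW^0$) \cite{CS}]
$\CSL^0$ holds with $W$ ordered.
\end{statement}

Each of $\PMTT^2$ and $\CSL^1$ implies $\TT^2_k$. Given $f$, color a strong subtree $\{\sigma,\tau_0,\tau_1\}$ of $2^{<\omega}$, where $\tau_j\succeq\sigma j$, by $f(\sigma,\tau_0)$. A $1$-variable word $w$ over $\{0,1\}$ is regarded here as the subtree $\{w[\varepsilon],w[0],w[1]\}$. A solution is naturally indexed by $2^{<\omega}$, and the nodes indexed by concatenations of $00$ and $01$ form a solution to $f$.

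The theorem of \cite{DP} has been improved in two directions. Chong, Li, Liu, and Yang \cite{CLLY} strengthened its conclusion, proving that $\TT^2_k$ does not imply $\WWKL_0$. Others strengthened the principle. Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey \cite{ACDMP} proved that $\PMTT^2$ does not imply $\ACA_0$, and Liu and Patey \cite{LP} recently did the same for $\CSL^1$. (Le Hou\'erou and Patey \cite{LHP} have also proved a conservation theorem for $\CSL^1$ with two colors. We do not study first-order consequences here.) To our knowledge, it has remained open whether $\PMTT^2$ or $\CSL^1$ implies $\WKL_0$. We show that they do not, even together. Recall that a function $g$ is \emph{diagonally noncomputable} (DNC) if $g(e)\ne\Phi_e(e)$ for all $e$.

\begin{maintheorem}
There is an $\omega$-model of $\RCA_0+\PMTT^2+\CSL^1+\OVW^0$ that contains no computably bounded DNC function. In particular,
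\[
\RCA_0+\PMTT^2+\CSL^1+\OVW^0\nvdash\WWKL_0 .
\]
\end{maintheorem}

\noindent The non-implications of $\ACA_0$, $\WKL_0$ and $\WWKL_0$ quoted above all follow, and none of them is used in the proof. The words ``computably bounded'' cannot be dropped, since $\RT^2_2$ yields DNC functions \cite{HJKLS}. The dimension cannot be raised, since $\PMTT^3$ and $\CSL^2$ imply $\ACA_0$ \cite{ACDMP,LP}. The ordered form of $\CSL^1$ implies $\ACA_0$ as well \cite{LHP}.

Our second result, Theorem \ref{T:sep}, is that $\PMTT^2$ and $\CSL^1$ both fail, for two colors, in some $\omega$-model of $\WKL_0+\TT^2_2$. So the main theorem concerns principles strictly stronger than those of \cite{DP,CLLY}, even over $\omega$-models.

Several ideas are borrowed. Bounded enumerations, and the plan of turning a failure to diagonalize into such an enumeration, are due to Liu \cite{Liu15}. Our use of effective classes of reservoirs is inspired by that paper and by the partition genericity of Monin and Patey \cite{MP}. Minimal idempotents are a standard tool for variable words \cite{BBH,HS}, and piecewise syndetic sets were used to analyze $\OVW^0$ in \cite{ALMP}. The passage through stable colorings, and the device of asking a question about all colorings at once, come from \cite{CJS,DJ}. Using strong avoidance in one dimension to handle the next follows Wang \cite{Wang}. The separation follows the pattern of preserving a fairness property \cite{LST,PateyTT,DP}. The main new ingredients are the covering argument over minimal left ideals in Lemma \ref{L:main}, the limit coloring in Lemma \ref{L:limit}, and the rank used in Section \ref{S:sep}.

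Section \ref{S:defns} contains background. In Section \ref{S:one} we treat arbitrary, possibly noncomputable, instances of $\OVW^0$ and $\HL$. In Section \ref{S:two} we pass to $\CSL^1$ and $\PMTT^2$ and prove the main theorem. Section \ref{S:sep} gives the separation from $\TT^2_2$, and Section \ref{S:q} lists some questions.

\section{Background and definitions}\label{S:defns}

Our generic objects are sequences of finite sets. For a finite such sequence $E$, the notation $\Gamma^{E\oplus Z}(p){\downarrow}$ means that the computation halts while consulting only $Z$ and the entries of $E$. We often use effective compactness: if $\mathcal P$ is a $\Pi^{0,Z}_1$ class in Cantor space and $\psi$ is $\Sigma^{0,Z}_1$, then $(\forall Y\in\mathcal P)\,\psi(Y,p)$ is a $\Sigma^{0,Z}_1$ property of $p$.

The following is Liu's notion \cite{Liu15}, stated for directed families. For similar simultaneous versions, see \cite{MP}.

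\begin{definition}\
\begin{enumerate}
\item A set $Q\subseteq\omega^{<\omega}$ is \emph{computably bounded} if there is a computable $b$ with $\sigma(i)<b(i)$ for all $\sigma\in Q$ and $i<|\sigma|$.
\item An \emph{$\ell$-enumeration} of $Q$ is a function assigning to each $p$ the canonical index of a set of at most $\ell$ strings of length $p$, at least one of which is in $Q$.
\item A \emph{target family} is a non-empty countable family $\cQ$ of computably bounded sets, any two of which are contained in a common member of $\cQ$.
\item A set \emph{avoids} $\cQ$ if it computes no $\ell$-enumeration of any $Q\in\cQ$, for any $\ell$.
\end{enumerate}
\end{definition}

\begin{definition}
A principle admits \emph{enumeration avoidance} if, whenever $Z$ avoids a target family $\cQ$, each $Z$-computable instance has a solution $G$ such that $G\oplus Z$ avoids $\cQ$. It admits \emph{strong} enumeration avoidance if this holds for arbitrary colorings. The underlying forest, if there is one, must still be $Z$-computable.
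\end{definition}

This strengthens the cone avoidance of \cite{DP}. Indeed, let $g$ be an $\ell$-enumeration of $\{C\uh p:p\in\omega\}$. The $g$-computable tree $\{\sigma:(\forall p\le|\sigma|)\ \sigma\uh p\in g(p)\}$ has at most $\ell$ paths, so $C$ is an isolated path and $C\le_T g$.

\begin{lemma}\label{L:model}
Any finitely many principles admitting enumeration avoidance hold together in an $\omega$-model of $\RCA_0$ with no computably bounded DNC function. Such a model does not satisfy $\WWKL_0$.
\end{lemma}

\begin{proof}
For computable $b$, let $Q_b$ be the set of strings $\sigma$ with $\sigma(e)<b(e)$ and $\sigma(e)\neq\Phi_e(e)$ for all $e<|\sigma|$. These sets form a target family $\cQ$. Suppose $g$ is a computable $\ell$-enumeration of $Q_b$. The recursion theorem gives indices $e_0,\dots,e_{\ell-1}$ such that $\Phi_{e_j}(e_j)=\sigma(e_j)$ whenever $\sigma$ is the $j$th member of $g(1+\max_i e_i)$. Then this set misses $Q_b$, a contradiction. So $\emptyset$ avoids $\cQ$.

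Adding one solution at a time, build sets $\emptyset=Z_0\le_TZ_1\le_T\cdots$ avoiding $\cQ$, such that each instance computable from some $Z_n$ has a solution computable from a later one. They generate the required model, because a DNC function bounded by $b$ computes a $1$-enumeration of $Q_b$.

Finally, cut a real into consecutive segments of lengths $2,3,4,\dots$, and read the $e$th segment as a number below $2^{e+2}$. The reals that yield a DNC function form a $\Pi^0_1$ class of measure at least $1/2$, which has no member in the model.
\end{proof}

\begin{definition}
Fix $Z$, a target family $\cQ$, and a computable bound for each $Q\in\cQ$. Given $Q$ and $\ell$, let $\Val_p$ be the finite collection of sets of at most $\ell$ strings of length $p$ that obey the bound for $Q$. A value $o\in\Val_p$ is \emph{correct} if $o\cap Q\ne\emptyset$.

A \emph{requirement} is a triple $R=(Q,\ell,\Gamma)$, where $\Gamma$ is a Turing functional whose outputs on input $p$ always lie in $\Val_p$. We say $G$ \emph{meets} $R$ if $\Gamma^{G\oplus Z}(p)$ is undefined or incorrect for some $p$.
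\end{definition}

\noindent There are countably many requirements. If $G$ meets them all, then $G\oplus Z$ avoids $\cQ$, since strings violating the bound can be deleted from any enumeration.

We also need ultrafilters. Let $S=\Lambda^{<\omega}$ be the monoid of words over a non-empty computable alphabet $\Lambda$, which may be infinite. For $r\in S$ and $X\subseteq S$, write $r^{-1}X=\{s:rs\in X\}$. The set $X$ is \emph{thick} if for each finite $H\subseteq S$ there is an $s$ with $Hs\subseteq X$. It is \emph{piecewise syndetic} if some finite union of sets $r^{-1}X$ is thick.

The compact space $\beta S$ of ultrafilters on $S$ is a semigroup under
\[
X\in\fp\fq\quad\Longleftrightarrow\quad\{r:r^{-1}X\in\fq\}\in\fp .
\]
In particular, $X\in r\fq$ if and only if $r^{-1}X\in\fq$. Every left ideal of $\beta S$ contains a minimal left ideal, and every minimal left ideal is closed and contains an idempotent \cite[Chapters 2 and 4]{HS}.

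\begin{definition}
Let $L$ be a minimal left ideal of $\beta S$. A set $X\subseteq S$ is \emph{$L$-positive} if it belongs to some member of $L$. It is \emph{$L$-recurrent} if, in addition, $\{s:Hs\subseteq X\}$ is $L$-positive for every finite $H\subseteq X$.
\end{definition}

\begin{lemma}\label{L:uf}
Let $L$ be a minimal left ideal, let $X\subseteq S$, and let $r\in S$.
\begin{enumerate}
\item If $X$ is $L$-positive, then some finite union of sets $t^{-1}X$ belongs to every member of $L$, and $X$ is piecewise syndetic.
\item $X$ is $L$-positive if and only if $rX$ is.
\item Every $L$-positive set has an $L$-recurrent subset.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\fq\in L$ we have $L=(\beta S)\fq$. So $X\in\fp\fq$ for some $\fp$, and hence $t^{-1}X\in\fq$ for some $t$. By compactness, a finite union $Y$ of such sets belongs to all members of $L$. If $H$ is finite and $\fq\in L$, then $Y\in h\fq$ for each $h\in H$, so $\bigcap_{h\in H}h^{-1}Y\in\fq$. Thus $Y$ is thick.

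(2) If $X\in\fq\in L$, then $rX\in r\fq\in L$. Conversely, suppose $rX$ is $L$-positive and fix $\fq\in L$. By (1), there is a $t$ with $t^{-1}(rX)\in r\fq$, that is, $(tr)^{-1}(rX)\in\fq$. This set is non-empty and $|tr|\ge|r|$, so $tr=ru$ for some $u$. The set therefore equals $u^{-1}X$, and $X\in u\fq\in L$.

(3) Let $X$ be $L$-positive and let $\fe\in L$ be idempotent. By (1), some $Y=t^{-1}X$ is in $\fe$. For $P\in\fe$, put $P^\star=\{s\in P:s^{-1}P\in\fe\}$, which is in $\fe$ by idempotence. For $s\in Y^\star$ we have $s^{-1}(Y^\star)=(s^{-1}Y)^\star\in\fe$. So for finite $H\subseteq Y^\star$, the set $\{s:tHs\subseteq tY^\star\}$ is in $\fe$. Hence $tY^\star\subseteq X$ is $L$-recurrent.
\end{proof}

\section{Partitions of words and strong enumeration avoidance}\label{S:one}

This section proves the following theorem.

\begin{theorem}\label{T:one}
$\OVW^0$ and $\HL$ admit strong enumeration avoidance.
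\end{theorem}

We derive both parts from one result about the monoid $S=\Lambda^{<\omega}$.

\begin{definition}\
\begin{enumerate}
\item A \emph{block} is a non-empty finite set $B$ of words of a common length $\|B\|$.
\item A \emph{tower} is a sequence of blocks. For a finite tower $F=(B_0,\dots,B_{n-1})$, put
\[
\tp(F)=B_0\cdots B_{n-1}\qquad\text{and}\qquad\spn(F)=\bigcup_{i<n}B_0\cdots B_i .
\]
For the empty tower, these sets are $\{\varepsilon\}$ and $\emptyset$.
\item A sequence $(\cD_n)_{n\in\omega}$ of sets of blocks is \emph{rich} if it has two properties. First, $B\in\cD_n$ implies $Bs\in\cD_n$ for all $s\in S$. Second, for each $n$ and each piecewise syndetic $X$, there are $c\in X$ and $B\in\cD_{n+|c|}$ with $cB\subseteq X$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:tower}
Suppose $Z$ avoids a target family $\cQ$, and $(\cD_n)$ is rich and uniformly $Z$-computable. For every finite coloring $f$ of $S$, there are a word $c$ and blocks $D_0,D_1,\dots$ such that, writing $H_i=cD_0\cdots D_{i-1}$,
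\begin{enumerate}
\item $f$ is constant on $\bigcup_{i\ge0}H_i$;
\item $D_i\in\cD_{\|H_i\|}$ for all $i$;
\item $(c,D_0,D_1,\dots)\oplus Z$ avoids $\cQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof, a \emph{class} is a $\Pi^{0,Z}_1$ collection of subsets of $S$ that is closed under taking subsets. If $\cA$ is a class, then so are
\[
r\cA=\{rX:X\in\cA\}\quad\text{and}\quad r^{-1}\cA=\{X:rX\in\cA\}=\{r^{-1}X:X\in\cA\}.
\]
We first find a part of $\beta S$ in which classes cannot tell minimal left ideals apart.

\begin{lemma}\label{L:K}
There is a left ideal $K$ of $\beta S$ with the following properties, where a class is called \emph{positive} if one of its members belongs to an ultrafilter in $K$, and \emph{null} otherwise.
\begin{enumerate}
\item Every ultrafilter outside $K$ contains a member of a null class.
\item For every minimal left ideal $L\subseteq K$, every positive class has an $L$-positive member.
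\end{enumerate}
\end{lemma}

\begin{proof}
List the classes as $\cA_0,\cA_1,\dots$. Let $J_n$ be the set of ultrafilters containing no $r^{-1}X$ with $r\in S$ and $X\in\cA_n$. This set is closed. It is also closed under left multiplication, since $r^{-1}X\in\fp\fq$ implies $(rs)^{-1}X\in\fq$ for some $s$. Put $K_0=\beta S$. Let $K_{n+1}=K_n\cap J_n$ if this is non-empty, and let $K_{n+1}=K_n$ otherwise. By compactness, $K=\bigcap_nK_n$ is non-empty, so it is a left ideal.

If $\fq\notin K$, then $\fq\notin J_n$ for some $n$ with $K\subseteq J_n$. So $\fq$ contains a member of some $r^{-1}\cA_n$, and this class is null. If $\cA_n$ is positive, then $K\not\subseteq J_n$, so $K\cap J_n=\emptyset$. Any $\fq\in L$ then contains some $r^{-1}X$ with $X\in\cA_n$, and $X\in r\fq\in L$.
\end{proof}

From now on, $L$ ranges over the minimal left ideals contained in $K$. The next lemma is our means of handling a noneffective coloring.

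\begin{lemma}\label{L:dense}
For every $L$-positive set $P$, there is a positive class $\cB$ such that every positive class $\cC\subseteq\cB$ has an $L$-positive member contained in $P$.
\end{lemma}

\begin{proof}
Call $Y\subseteq S$ \emph{rare} if every positive class has a positive subclass with no $L$-positive member contained in $Y$. We must show that $P$ is not rare.

A union of two rare sets is rare. To see this, shrink the given class twice, and note that an $L$-positive subset of the union has $L$-positive intersection with one of the two sets.

Next, if $Y$ is rare, then so is $r^{-1}Y$. Indeed, let $\cB$ be positive. By Lemma \ref{L:uf}(2), $r\cB$ is positive, so it has a positive subclass $\cC$ with no $L$-positive member contained in $Y$. Every member of $\cC$ has the form $rX$ with $X\in\cB$. By Lemma \ref{L:uf}(2) again, $r^{-1}\cC$ is a positive subclass of $\cB$ with no $L$-positive member contained in $r^{-1}Y$.

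So if $P$ were rare, Lemma \ref{L:uf}(1) would give a rare set $Y$ belonging to every member of $L$. This is impossible, because $X\cap Y$ is then $L$-positive whenever $X$ is.
\end{proof}

For each $L$, fix an $L$-positive color class $C_L$ of $f$. An \emph{$L$-condition} is a pair $(F,\cA)$, where $F$ is a finite tower with $\spn(F)\subseteq C_L$, and $\cA$ is a class with an $L$-positive member $X$ such that $\tp(F)X\subseteq C_L$. We call $X$ a \emph{witness}. By Lemma \ref{L:uf}(3), there is always an $L$-recurrent witness. An $L$-condition $(F^\frown E,\cB)$ \emph{extends} $(F,\cA)$ if
\[
\spn(E)\cup\tp(E)Y\in\cA\quad\text{for all }Y\in\cB .
\]
This relation is transitive, and it implies $\spn(E)\in\cA$. Call $(F,\cA)$ \emph{saturated} if $(F,\cC)$ is an $L$-condition for every positive class $\cC\subseteq\cA$.

\begin{lemma}\label{L:ext}
Let $(F,\cA)$ be an $L$-condition.
\begin{enumerate}
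\item It has a saturated extension.
\item If $X$ is an $L$-recurrent witness and $E$ is a finite tower with $\spn(E)\subseteq X$, then it has an extension of the form $(F^\frown E,\cB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{L:dense} to a witness $P$, obtaining $\cB$. Some $L$-positive subset of $P$ is in $\cB$, and it is also in $\cA$. So $(F,\cA\cap\cB)$ is an $L$-condition. It is saturated by the choice of $\cB$.

(2) We may assume $E$ is non-empty, so that $\tp(E)\subseteq X$. Let $\cB$ be the class $\{Y:\spn(E)\cup\tp(E)Y\in\cA\}$. We have $\spn(F^\frown E)\subseteq\spn(F)\cup\tp(F)X\subseteq C_L$. The set $\{s:\tp(E)s\subseteq X\}$ is $L$-positive, and is a witness for $(F^\frown E,\cB)$.
\end{proof}

Say that $(F,\cA)$ \emph{forces} a requirement $(Q,\ell,\Gamma)$ if, for some $p$, either $\Gamma^{F\oplus Z}(p)$ is defined and incorrect, or $\Gamma^{(F^\frown E)\oplus Z}(p)$ is undefined for all finite towers $E$ with $\spn(E)\in\cA$.

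\begin{lemma}\label{L:main}
There is an $L$ such that, for every requirement $R$, every $L$-condition has an extension forcing $R$.
\end{lemma}

\begin{proof}
Suppose not. For each $L$, choose a requirement $R_L$ and an $L$-condition $(F_L,\cA_L)$ with no extension forcing $R_L$. By Lemma \ref{L:ext}(1), we may take this condition to be saturated. Let $X_L$ be an $L$-recurrent witness for it.

If $\fq\in K$, then $(\beta S)\fq$ contains some $L$. So $X_L\in\fp\fq$ for some $\fp$, and $\fq$ contains a set $r^{-1}X_L$. If $\fq\notin K$, then $\fq$ contains a member of a null class. By compactness of $\beta S$, we can therefore write
\begin{equation}\label{E:cover}
S=\bigcup_{j<m}r_j^{-1}X_{L_j}\cup\bigcup_{i<m'}N_i ,
\end{equation}
where each $N_i$ belongs to a null class $\mathcal N_i$. We abbreviate the subscript $L_j$ to $j$. Let $R_j=(Q_j,\ell_j,\Gamma_j)$, with sets of values $\Val^j_p$.

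A \emph{cover} is a tuple of sets $Y_j\in\cA_j$ for $j<m$ and $M_i\in\mathcal N_i$ for $i<m'$ such that $S=\bigcup_jr_j^{-1}Y_j\cup\bigcup_iM_i$. The covers form a $\Pi^{0,Z}_1$ subset of Cantor space. For $Y\subseteq S$, let
\[
\Out_j(Y,p)=\{o:\Gamma_j^{(F_j{}^\frown E)\oplus Z}(p){\downarrow}=o\text{ for some finite tower $E$ with }\spn(E)\subseteq Y\}.
\]
Say that $(o_j)_{j<m}\in\prod_j\Val^j_p$ is \emph{certified at $p$} if for every cover there is a $j$ with $o_j\in\Out_j(Y_j,p)$. By effective compactness, this is a $\Sigma^{0,Z}_1$ property of $p$ and the tuple.

\emph{Every certified tuple has a correct entry.} The cover \eqref{E:cover} gives a $j$ with $o_j\in\Out_j(X_j,p)$. If $o_j$ were incorrect, Lemma \ref{L:ext}(2) would give an extension of $(F_j,\cA_j)$ forcing $R_j$.

\emph{For every $p$, some tuple is certified at $p$.} Fix $\fq\in K$, and let
\[
\mathcal F_j=\{Y\in\cA_j:r_j^{-1}Y\in\fq\}.
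\]
Suppose $\Out_j(Y,p)=\emptyset$ for some $Y\in\mathcal F_j$. Since $Y\in r_j\fq\in K$, the class $\cC=\{Y'\in\cA_j:\Out_j(Y',p)=\emptyset\}$ is positive. By saturation, $(F_j,\cC)$ is an $L_j$-condition. It extends $(F_j,\cA_j)$ and forces $R_j$, a contradiction.

So the sets $\Out_j(Y,p)$ for $Y\in\mathcal F_j$ are non-empty subsets of the finite set $\Val^j_p$. They are monotone in $Y$, and $\mathcal F_j$ is closed under intersections of two members. Hence some $o_j\in\Val^j_p$ lies in all of them. (If $\mathcal F_j$ is empty, choose any $o_j$.) Now consider any cover. No $M_i$ is in $\fq$, so some $r_j^{-1}Y_j$ is. Then $Y_j\in\mathcal F_j$, and $o_j\in\Out_j(Y_j,p)$. Thus $(o_j)_{j<m}$ is certified.

Given $p$, we can now search $Z$-computably for a tuple certified at $p$ and output $\bigcup_jo_j$. This is a $(\sum_j\ell_j)$-enumeration of any member of $\cQ$ containing all the $Q_j$, contrary to the assumption on $Z$.
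\end{proof}

Fix $L$ as in Lemma \ref{L:main}. Call an index $i\ge1$ of a tower $(B_0,B_1,\dots)$ \emph{marked} if $B_i\in\cD_{\|B_0\cdots B_{i-1}\|}$. Every $L$-condition $(F,\cA)$ has an extension with a new marked index. Indeed, an $L$-recurrent witness $X$ is piecewise syndetic, so there are $s\in X$ and $B\in\cD_{\|\tp(F)\|+|s|}$ with $sB\subseteq X$. Lemma \ref{L:ext}(2) then applies to $E=(\{s\},B)$.

Choose a descending sequence of $L$-conditions $(F_n,\cA_n)$ that forces every requirement and adds infinitely many marked indices. Let $G=\bigcup_nF_n$. For $n'\ge n$ we have $F_{n'}=F_n{}^\frown E$ with $\spn(E)\in\cA_n$. So $G$ meets every requirement.

The marked indices of $G$ are computable from $G\oplus Z$. Replace each unmarked block by its least word. Let $c$ be the product of the words before the first marked block. Let $D_i$ be the $i$th marked block, multiplied on the right by the words between it and the next marked block. Then $H_i\subseteq C_L$ and $D_i\in\cD_{\|H_i\|}$, which proves Theorem \ref{T:tower}.
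\end{proof}

In checking richness below, we use $\OVW^0$ and $\HL$ only as classical theorems.

\begin{proof}[Proof of Theorem \ref{T:one}]
Let $Z$ avoid $\cQ$.

\emph{The case of $\OVW^0$.} Take $\Lambda=A$. For a word $w$ over $A\cup\{x\}$, let $w\langle a\rangle$ be the result of replacing $x$ by $a$. Let each $\cD_n$ consist of the blocks $\{w\langle a\rangle:a\in A\}$, where $w$ begins with $x$. These are closed under right multiplication by words.

Suppose $Y=\bigcup_{r\in I}r^{-1}X$ is thick, with $I$ finite. Choose $s_0,s_1,\dots$ successively so that the map defined by $\pi(\varepsilon)=s_0$ and $\pi(ua)=\pi(u)as_{|u|+1}$ takes all its values in $Y$. Color $u$ by some $r\in I$ with $r\pi(u)\in X$. By $\OVW^0$, there are a word $u$ and a word $w$ beginning with $x$ such that $u$ and all the $uw\langle a\rangle$ have the same color $r$. We can write $\pi(uw\langle a\rangle)=\pi(u)w'\langle a\rangle$, where $w'$ begins with $x$ and does not depend on $a$. So $c=r\pi(u)$ and $\{w'\langle a\rangle:a\in A\}$ witness richness.

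Apply Theorem \ref{T:tower} to the given coloring, and write $D_i=\{w_i\langle a\rangle:a\in A\}$ with $w_i$ beginning with $x$. Then $c\,w_0\langle x_0\rangle w_1\langle x_1\rangle\cdots$ is the required solution.

\emph{The case of $\HL$.} Let $T$ be a $Z$-computable forest with $d$ trees. Let $b$ be a non-decreasing $Z$-computable function such that nodes in $T(n)$ have at most $b(n)$ immediate successors. Take $\Lambda=\omega^d$, so that a word is a $d$-tuple of strings of equal length. An \emph{$m$-fork} is a block $B^0\times\dots\times B^{d-1}$ such that each $B^t$ has a member beginning with $a$, for every $a<m$. Let $\cD_n$ be the set of $b(n)$-forks. It is closed under right multiplication by words.

Fix $n$, let $X$, $Y$ and $I$ be as before, and put $\rho=\max_{r\in I}|r|$. By thickness, we can define subsets of $Y$ of the form
\[
P_0=\{s_0\},\qquad P_{j+1}=P_j\,\{0,\dots,m_j-1\}^d\,s_{j+1},\qquad\text{where } m_j=b(n+\rho+\|P_j\|).
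\]
Each $P_j$ is a product of $d$ sets of strings. These sets form the $j$th level of a forest, in which each node on level $j$ has $m_j$ immediate successors. Color $s\in\bigcup_jP_j$ by some $r\in I$ with $rs\in X$. The first two levels of a solution to $\HL$ give a word $s\in P_j$ and an $m_j$-fork $B$ such that $\{s\}\cup sB$ has a single color $r$. Since $b(n+|rs|)\le m_j$, the word $rs$ and the block $B$ witness richness.

Define $\pi_t:\omega^{<\omega}\to T_t$ by sending $\varepsilon$ to the root and $ua$ to the $a$th immediate successor of $\pi_t(u)$, counting modulo the number of successors. Pull the given coloring back to $S$ along $(\pi_t)_{t<d}$, and apply Theorem \ref{T:tower}. Each $H_i$ is a product $\prod_tH_i^t$. Since $D_i$ is a $b(\|H_i\|)$-fork, every immediate successor of a node in $\pi_t(H_i^t)$ has an extension in $\pi_t(H_{i+1}^t)$. Starting from the nodes $\pi_t(H^t_0)$ and always selecting the least such extension, we compute a homogeneous strong subforest.
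\end{proof}

\section{The theorems for pairs and enumeration avoidance}\label{S:two}

The main theorem will follow from this more precise statement.

\begin{theorem}\label{T:two}
$\PMTT^2$ and $\CSL^1$ admit enumeration avoidance.
\end{theorem}

Fix a set $Z$ avoiding a target family $\cQ$. We treat two settings together.
\begin{itemize}
\item[(M)] $T$ is a $Z$-computable forest, and $\cS$ is the set of its strong subforests.
\item[(CS)] $T=A^{<\omega}$ with $|A|\ge2$, and $\cS$ is the set of trees $\{W[u]:u\in A^{<\omega},\ |u|\le\alpha\}$ of $\alpha$-variable words $W$, for $\alpha\le\omega$.
\end{itemize}
A one-letter alphabet reduces to a two-letter one by identifying the two letters, both in the coloring and in the solution.

In (CS), the tree of an $\alpha$-variable word is a strong subtree of height $1+\alpha$. It determines the word, since $|A|\geq 2$, and we identify the two. The members of $\cS$ contained in $W$ are exactly the $W[v]$ with $v$ a variable word: one reads $v$ off the positions at which the variables first occur in $W$. Thus for infinite $W$, the map $u\mapsto W[u]$ identifies $T$ with $W$ in a way that respects $\cS$.

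\begin{definition}
Let $X\in\cS$.
\begin{enumerate}
\item $\cS_\alpha(X)$ is the set of members of $\cS$ of height $\alpha$ contained in $X$. The first $n$ levels of $X$ form $X\uh n$. We put $[n,X]=\{Y\in\cS_\omega(X):Y\uh n=X\uh n\}$.
\item For $e\in\cS_2(X)$, we call $e(0)$ the \emph{root} of $e$ and $e(1)$ its \emph{top}.
\item Such an $e$ \emph{crosses} level $n$ of $X$ if its root is contained in $X\uh n$ and its top is not. Its \emph{$n$-trace} is then obtained by replacing each top node by its predecessor in $X(n)$.
\item A coloring of $\cS_2(X)$ is \emph{stable} if, for each root, all but finitely many $e$ with that root have the same color.
\end{enumerate}
\end{definition}

In both settings, we are given a coloring of $\cS_2(T)$ and seek $G\in\cS_\omega(T)$ with $\cS_2(G)$ monochromatic.

\begin{lemma}\label{L:space}
Let $X\in\cS_\omega(T)$ and $n\in\omega$.
\begin{enumerate}
\item If $e\in\cS_2(X)$ crosses level $n$, then its $n$-trace is in $\cS_2(X)$.
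\item Suppose $X\oplus Z$ avoids $\cQ$, and let $h$ be any finite coloring of $\cS_2(X)$. There is a $Y\in[n,X]$ such that $Y\oplus X\oplus Z$ avoids $\cQ$ and, for $e\in\cS_2(Y)$ crossing level $n$ of $X$, the color $h(e)$ depends only on the $n$-trace of $e$.
\item If $Y\in[n,X]$, $E\in\cS_{m+1}(X)$ and $E(m)\subseteq X(n)$, then there is a $Y\oplus Z$-computable $Y'\in\cS_\omega(Y)$ such that $Y'\uh m=E\uh m$ and each node of $Y'(m)$ extends a node of $E(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, so assume $n\ge1$.

In (M), part (1) is immediate. For (2), regard the part of $X$ from level $n$ onwards as a forest $X^+$ with roots $X(n)$. A strong subforest $P$ of $X^+$ of height $1$ selects an extension of each node of $X(n)$. For $e_0\in\cS_2(X)$ with top in $X(n)$, let $e_0^P$ be obtained by replacing the top nodes by their selected extensions. Color $P$ by the finite tuple $(h(e_0^P))_{e_0}$. Theorem \ref{T:one}, applied over $X\oplus Z$, gives a homogeneous $Y^+$. Put $Y=X\uh n\cup Y^+$. Any $e\in\cS_2(Y)$ with $n$-trace $e_0$ equals $e_0^P$ for some $P\subseteq Y^+$, so $Y$ is as required. For (3), let $Y'$ consist of $E\uh m$ and all nodes of $Y$ that extend a node of $E(m)$.

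In (CS), we may identify $X$ with $A^{<\omega}$. Write $x$ for the variable in a $1$-variable word. Then $e$ crosses level $n$ if and only if $|e|\ge n$ and $x$ occurs among its first $n$ letters. These letters form its $n$-trace, which proves (1).

For (2), let $A'=A\cup\{x_0,\dots,x_{n-1}\}$. Given a word $t$ over $A'$ and a $1$-variable word $e_0$ of length $n$, let $t\langle e_0\rangle$ be the result of replacing each $x_i$ by $e_0(i)$. Color $t$ by the tuple $(h(e_0\,t\langle e_0\rangle))_{e_0}$. Theorem \ref{T:one} gives a homogeneous $\omega$-variable word $V$ over $A'$, whose variables we name $x_n,x_{n+1},\dots$. Then $Y=x_0\cdots x_{n-1}V$ is an $\omega$-variable word over $A$, and $Y\in[n,X]$. An $e\in\cS_2(Y)$ with $n$-trace $e_0$ has the form $Y[e_0u]$. Choose $i$ with $e_0(i)=x$, and obtain $u'$ from $u$ by replacing $x$ by $x_i$. Then $e=e_0\,(V[u'])\langle e_0\rangle$, so $h(e)$ depends only on $e_0$.

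For (3), $E$ is an $m$-variable word of length $n$, and $Y$ begins with $x_0\cdots x_{n-1}$. Take $Y'=Y[E\,x_mx_{m+1}\cdots]$.
\end{proof}

The stability argument of \cite{DP} chooses a member of a $\Pi^0_1$ class and computes with it, which we cannot afford. Instead, we add arbitrary auxiliary colorings to the condition and promise to stabilize them as well. They are never used as oracles, because Lemma \ref{L:space}(2) applies to all colorings.

\begin{theorem}\label{T:stable}
For every finite coloring $f$ of $\cS_2(T)$, computable or not, there is a $G\in\cS_\omega(T)$ such that $f$ is stable on $\cS_2(G)$ and $G\oplus Z$ avoids $\cQ$.
\end{theorem}

\begin{proof}
A coloring of $\cS_2(X)$ is \emph{$n$-settled} if, among the $e$ crossing level $n$ of $X$, the color depends only on the root. A \emph{condition} is a triple $(n,X,h)$, where $X\in\cS_\omega(T)$, the set $X\oplus Z$ avoids $\cQ$, and $h$ is an $n$-settled finite coloring of $\cS_2(X)$. A condition $(m,Y,h')$ \emph{extends} it if $m\ge n$, $Y\in[n,X]$, and $h'(e)$ determines $h(e)$ for $e\in\cS_2(Y)$. We start from $(0,T,f)$.

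Consider a condition $(n,X,h)$ in which $h$ has $k$ colors. Let $\cH$ be the $\Pi^{0,X\oplus Z}_1$ class of all $n$-settled $k$-colorings of $\cS_2(X)$. For a coloring $g$ of $\cS_2(X)$, a \emph{$g$-candidate} is an $E\in\cS_{m+1}(X)$, with $m\ge n$ and $E\uh n=X\uh n$, such that $g(e)$ depends only on the root of $e$ among those $e\in\cS_2(E)$ whose top lies in $E(m)$. Its \emph{stem} is $E\uh m$.

\begin{lemma}\label{L:limit}
There is an $h^*\in\cH$ such that, for every $h^*$-candidate $E\in\cS_{m+1}(X)$, the condition $(n,X,h)$ has an extension $(m,Y,h)$ with $Y\uh m=E\uh m$.
\end{lemma}

\begin{proof}
For each $N\ge n$, let $Y_N\in[N,X]$ be given by Lemma \ref{L:space}(2) for $h$ and $N$. If $e_0\in\cS_2(X)$ is the $N$-trace of some $e\in\cS_2(Y_N)$ crossing level $N\geq n$ of $X$, put $h^*(e_0)=h(e)$. This is well defined, since $e_0$ determines $N$. In all other cases, put $h^*(e_0)=h(e_0)$. If $e_0$ crosses level $n$, then so does any such $e$, with the same root. Hence $h^*(e_0)=h(e_0)$ for these $e_0$, and $h^*\in\cH$.

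Let $E$ be an $h^*$-candidate, with $E(m)\subseteq X(N)$. Apply Lemma \ref{L:space}(3) to $Y_N$ and $E$ to obtain $Y$. Suppose $e\in\cS_2(Y)$ crosses level $m$ of $Y$. Then it crosses level $N$ of $X$, and its $N$-trace $e_0$ is a member of $\cS_2(E)$ with top in $E(m)$. So $h(e)=h^*(e_0)$ depends only on the root. Thus $(m,Y,h)$ is a condition.
\end{proof}

In particular, $n$ can always be increased. Indeed, $X\uh(n+2)$ is a candidate for every member of $\cH$, since a root in $X(n)$ belongs to only one $e\in\cS_2(X)$ with top in $X(n+1)$.

Given a functional $\Gamma$, let $\Out(g,p)$ be the set of values $\Gamma^{F\oplus Z}(p)$, where $F$ ranges over the stems of $g$-candidates. The condition $(n,X,h)$ \emph{forces} $(Q,\ell,\Gamma)$ if, for some $p$, either $\Gamma^{(X\uh n)\oplus Z}(p)$ is defined and incorrect, or $\Out(h,p)=\emptyset$.

\begin{lemma}\label{L:force2}
For every requirement $(Q,\ell,\Gamma)$, every condition $(n,X,h)$ has an extension forcing it.
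\end{lemma}

\begin{proof}
\emph{Case 1.} For some $p$, every $o\in\Val_p$ is missing from $\Out(g_o,p)$ for some $g_o\in\cH$. Let $h'$ be the product of $h$ and the finitely many $g_o$. Then $(n,X,h')$ is an extension. An $h'$-candidate is a $g_o$-candidate for every $o$, so $\Out(h',p)=\emptyset$.

\emph{Case 2.} For every $p$, some $o\in\Val_p$ belongs to $\Out(g,p)$ for all $g\in\cH$. By effective compactness, $X\oplus Z$ can find such a value $o_p$ from $p$. Since $X\oplus Z$ avoids $\cQ$, some $o_p$ is incorrect. It belongs to $\Out(h^*,p)$, so Lemma \ref{L:limit} gives the required extension.
\end{proof}

Take a descending sequence of conditions $(n_s,X_s,h_s)$ that forces every requirement and has $n_s\to\infty$. Let $G=\bigcup_sX_s\uh n_s$. Then $G\in[n_s,X_s]$ for all $s$. Given a root in $G\uh n_s$, all but finitely many $e\in\cS_2(G)$ with that root cross level $n_s$. So $f$ is stable on $\cS_2(G)$.

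For $t\ge s$, the coloring $h_s$ is $n_t$-settled on $X_t$. Hence $G\uh(n_t+1)$ is an $h_s$-candidate for the $s$th condition, with stem $G\uh n_t$. So if $\Out(h_s,p)=\emptyset$ for that condition, then $\Gamma^{G\oplus Z}(p)$ diverges. Therefore $G$ meets every requirement, which proves Theorem \ref{T:stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
Let $f$ be a $Z$-computable finite coloring of $\cS_2(T)$, and take $G$ from Theorem \ref{T:stable}. Color each root in $\cS_1(G)$ by its limit color. By Theorem \ref{T:one}, there is an $H\in\cS_\omega(G)$ whose roots all have the same limit color $i$, and such that $H\oplus G\oplus Z$ avoids $\cQ$.

Using $H\oplus Z$, search for levels $l_0<l_1<\cdots$ of $H$ such that $f(e)=i$ whenever $e\in\cS_2(H)$ has both its root and its top on these levels. Each step of the search succeeds by stability. Now compute a member of $\cS_\omega(H)$ that uses exactly these levels. In (M), do so by choosing least extensions. In (CS), replace each $x_l$ with $l\notin\{l_0,l_1,\dots\}$ by a fixed letter and renumber the other variables. The result is a solution to $f$ computable from $H\oplus Z$.
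\end{proof}

\begin{proof}[Proof of the Main Theorem]
Combine Theorems \ref{T:one} and \ref{T:two} with Lemma \ref{L:model}.
\end{proof}

\section{Products of trees and the tree theorem for pairs}\label{S:sep}

We now show that the two principles go beyond $\TT^2_2$.

\begin{theorem}\label{T:sep}
There is an $\omega$-model of $\WKL_0+\TT^2_2$ in which $\PMTT^2$ and $\CSL^1$ both fail for computable $2$-colorings.
\end{theorem}

The idea is that a coloring of a product of two trees can defeat finitely many proposed solutions, then finitely many more, and so on for any number of rounds fixed in advance. We express this by a rank, and show that $\TT^2_2$ can be solved while keeping the rank unbounded.

A \emph{double tree} is a strong subforest of height $\omega$ of the forest consisting of two copies of $2^{<\omega}$. Its \emph{grids} are the sets $U_0(i)\times U_1(i)$, where $U_0$ and $U_1$ are its two trees.

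\begin{definition}\
\begin{enumerate}
\item A \emph{position} is a triple $a=(r,n,P)$ with $r,n\in\omega$ and $P:2^n\times2^n\to2$. The set of positions is $\mathbb G$.
\item $[a]$ is the set of all $c:2^l\times2^l\to2$, for $l\ge n$, such that for every $\sigma\in2^l$,
\[
\bigl|\{\tau\uh n:\tau\in2^l\text{ and }c(\sigma,\tau)\ne P(\sigma\uh n,\tau\uh n)\}\bigr|\le r .
\]
We write $b\le a$ if $[b]\subseteq[a]$.
\item $a$ \emph{refutes} a double tree $U$ if no $c\in[a]$ is constant on a grid of $U$ contained in its domain.
\item For $V\subseteq\mathbb G$, let $\partial V$ be the set of positions $a$ such that, for every finite set of double trees, some $b\le a$ in $V$ refutes all of them.
\end{enumerate}
\end{definition}

The operator $\partial$ is monotone, and $\partial\emptyset=\emptyset$. It commutes with finite unions: if $a\notin\partial V_0$ and $a\notin\partial V_1$, then the union of the two witnessing finite sets shows that $a\notin\partial(V_0\cup V_1)$. Also, whether $a\in\partial V$ depends only on the part of $V$ below $a$. By induction on $n$, we obtain the following.
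\begin{itemize}
\item[($*$)] If $a\in\partial^nV$, and every $b\le a$ in $V$ lies in $V_0\cup\dots\cup V_{m-1}$, then $a\in\partial^nV_j$ for some $j<m$.
\end{itemize}
Note also that if $V$ is upward closed, then $V\supseteq\partial V\supseteq\partial^2V\supseteq\cdots$.

\begin{lemma}\label{L:rank}
Every position $(r,n,P)$ belongs to $\partial^r\mathbb G$.
\end{lemma}

\begin{proof}
By induction, it suffices to show that if $r\ge1$ and $U^0,\dots,U^{m-1}$ are double trees, then some $b=(r-1,n',P')\le(r,n,P)$ refutes them all. Say that a string is \emph{on} a tree if it is an initial segment of one of its nodes. Infinite strong subtrees of $2^{<\omega}$ are perfect. So for large $n'\geq n$, we can choose pairwise distinct strings $\sigma_j\in2^{n'}$ with $\sigma_j$ on $U^j_0$, and sets $I_j$ of $2r$ strings of length $n'$ on $U^j_1$, such that the members of each $I_j$ agree below $n$. Let $P'(\sigma,\tau)=P(\sigma\uh n,\tau\uh n)$, except that $P'(\sigma_j,\cdot)$ takes each value $r$ times on $I_j$.

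In each row, the changes lie above a single string of length $n$. Hence $b\le(r,n,P)$. Now let $c\in[b]$, and consider a grid of $U^j$ in its domain. The grid has a row $\sigma\succeq\sigma_j$, and a column extending each member of $I_j$. On these $2r$ entries, $c$ disagrees with $P'$ at most $r-1$ times. So $c$ takes both values on the grid.
\end{proof}

Call $B\subseteq\omega$ \emph{$Z$-wide} if for every $Z$-computable function $v$ there is a $p$ with $[p,p+v(p)]\subseteq B$. Given a coloring $\varphi:\bigcup_l(2^l\times2^l)\to2$, let
\[
B_a=\{l:\varphi\uh(2^l\times2^l)\in[a]\}.
\]
Thus $b\le a$ implies $B_b\subseteq B_a$.

We fix a $\emptyset'$-computable $\varphi$ for which every $B_a$ is $\emptyset$-wide. To build it, treat each position $a=(r,n,P)$ and each index $e$ in turn. Choose $p\ge n$ beyond the levels colored so far. If $\Phi_e(p){\downarrow}$, put $\varphi(\sigma,\tau)=P(\sigma\uh n,\tau\uh n)$ on the levels in $[p,p+\Phi_e(p)]$. In either case, give color $0$ to all remaining levels up to $p$.

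\begin{definition}
Let $\Wide(Z)=\{a:B_a\text{ is $Z$-wide}\}$. The set $Z$ is \emph{fair} if $\partial^n\Wide(Z)\ne\emptyset$ for all $n$.
\end{definition}

By Lemma \ref{L:rank}, $\emptyset$ is fair. Any set computable from a fair set is fair.

\begin{proposition}\label{P:bad}
Each of $\PMTT^2$ and $\CSL^1$ has a computable instance with two colors such that no fair set computes a solution.
\end{proposition}

\begin{proof}
Let $(\varphi_s)$ be a computable approximation to $\varphi$. For $\PMTT^2$, use two copies of $2^{<\omega}$. For $\CSL^1$, use the alphabet $\{0,1\}^2$. In either case, the root of an object $e$ of height $2$ is a pair $(\sigma,\tau)$ of binary strings of equal length. Color $e$ by $\varphi_s(\sigma,\tau)$, where $s$ is the length of its top nodes.

Letting $s$ tend to infinity, we see that $\varphi$ is constant on the roots in any solution. So a solution computes a double tree $U$ on whose grids $\varphi$ is constant. In the case of $\CSL^1$, the two trees of $U$ come from projecting the constant letters of the solution to each coordinate.

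Suppose $U\le_TZ$. If $a$ refutes $U$, then $B_a$ is disjoint from the infinite $Z$-computable set of lengths of nodes of $U$, so $B_a$ is not $Z$-wide. Hence $\partial\Wide(Z)=\emptyset$.
\end{proof}

By the hyperimmune-free basis theorem \cite{JS}, every non-empty $\Pi^{0,Z}_1$ class has a member $Y$ such that each $Y\oplus Z$-computable function is majorized by a $Z$-computable one. Then $\Wide(Y\oplus Z)=\Wide(Z)$. By iteration, each $Z$ belongs to a countable $\omega$-model $\cM_Z$ of $\WKL_0$ in which every function is majorized by a $Z$-computable one.

\begin{proposition}\label{P:tt1}
If $Z$ is fair and $f:2^{<\omega}\to2$ is arbitrary, then $f$ is constant on some $G\cong2^{<\omega}$ such that $G\oplus Z$ is fair.
\end{proposition}

\begin{proof}
Let $\cM=\cM_Z$. A \emph{copy} is a subset of $2^{<\omega}$ that belongs to $\cM$ and is order-isomorphic to $2^{<\omega}$. We code it by its levels, and use the notation $X(n)$ and $X\uh n$ as before.

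For $i<2$, an \emph{$i$-condition} is a pair $(n,X)$, where $X$ is a copy and $f$ has value $i$ on $X\uh n$. We regard $i$ as part of the condition. Its \emph{cones} are the copies $\{\tau\in X:\tau\succeq\sigma\}$ for $\sigma\in X(n)$. An $i$-condition $(m,Y)$ \emph{extends} it if $m\ge n$, $Y\subseteq X$ and $Y\uh n=X\uh n$. Each cone of an extension lies in a cone of $(n,X)$, and replacing the cones by subcopies always gives an extension. A \emph{continuation} of $(n,X)$ is a set $E\subseteq X$, isomorphic to $2^{<m}$ for some $m\ge n$, with $E\uh n=X\uh n$.

Let $\Gamma$ be a functional and $a$ a position. The condition $(n,X)$ \emph{forces} $(\Gamma,a)$ if, for some $p$, one of the following holds:
\begin{itemize}
\item $\Gamma^{(X\uh n)\oplus Z}(p){\downarrow}=y$ and $[p,p+y]\subseteq B_a$;
\item $\Gamma^{E\oplus Z}(p){\uparrow}$ for every continuation $E$.
\end{itemize}
The condition is \emph{$a$-stuck} if there is a $\Gamma$ such that no extension forces $(\Gamma,a)$. An $a$-stuck condition is $b$-stuck for every $b\le a$.

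Let $g:2^{<\omega}\to2$ be in $\cM$. A pair $(X,i)$, with $X$ a copy, is \emph{$g$-viable} if $g$ has constant value $i$ on some subcopy of $X$. An $i$-condition is \emph{$g$-viable} if $(X,i)$ is $g$-viable for each of its cones $X$. At least one of $(X,0)$ and $(X,1)$ is always $g$-viable, because either color $0$ is dense in $X$, or $g$ equals $1$ on all of $X$ above some node.

\begin{lemma}\label{L:stuck}
If $a\in\Wide(Z)$ and $\Sigma$ is a finite set of $a$-stuck conditions, then there is a $g\in\cM$ for which no member of $\Sigma$ is $g$-viable.
\end{lemma}

\begin{proof}
List $\Sigma$ as $(n_j,X_j)$, with colors $i_j$ and with functionals $\Gamma_j$ witnessing that they are stuck. For any $g:2^{<\omega}\to2$, a \emph{$g$-value at $p$} is a value $\Gamma_j^{E\oplus Z}(p)$, where $E$ is a continuation of $(n_j,X_j)$ and $g$ equals $i_j$ on $E\setminus(X_j\uh n_j)$.

Suppose every $g$ has a $g$-value at every $p$. By effective compactness, there is a function $v\in\cM$ such that, for all $g$ and $p$, some $g$-value at $p$ is at most $v(p)$. Choose $p$ with $[p,p+v(p)]\subseteq B_a$, and take $g=f$. The resulting continuation $E$ is the initial part of an extension of some $(n_j,X_j)$ that forces $(\Gamma_j,a)$. This is a contradiction.

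So for some $p$, the colorings $g$ with no $g$-value at $p$ form a non-empty class, which is $\Pi^0_1$ relative to a member of $\cM$. Choose such a $g$ in $\cM$. If $(n_j,X_j)$ were $g$-viable, then shrinking its cones to subcopies of $g$-color $i_j$ would force $(\Gamma_j,a)$ by divergence.
\end{proof}

Let $\alpha$ be a finite set of pairs $(X,i)$. A pair $(Y,i)$ \emph{refines} $\alpha$ if $Y\subseteq X$ for some $(X,i)\in\alpha$. Let $\Core(\alpha)$ be the set of positions $a$ with the following property: for every finite set $\Sigma$ of $a$-stuck conditions and every finite set $\gamma$ of pairs refining $\alpha$, some $g\in\cM$ makes all members of $\gamma$ viable and no member of $\Sigma$ viable.

The set $\Core(\alpha)$ is upward closed, and $\Core(\emptyset)\supseteq\Wide(Z)$ by Lemma \ref{L:stuck}. Taking $\Sigma$ to be a single condition and $\gamma$ to consist of its cones, we also obtain the following.
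\begin{itemize}
\item[($**$)] If $(Y,i)$ refines $\alpha$ for each cone $Y$ of an $i$-condition, then this condition is not $a$-stuck for any $a\in\Core(\alpha)$.
\end{itemize}

\begin{lemma}\label{L:half}
If $\partial^{2n}\Core(\alpha)\ne\emptyset$, then for every copy $X$ there are a subcopy $Y$ and an $i<2$ with $\partial^n\Core(\alpha\cup\{(Y,i)\})\ne\emptyset$.
\end{lemma}

\begin{proof}
If $\partial^n\Core(\alpha)\subseteq\Core(\alpha\cup\{(X,0)\})$, then $(X,0)$ works. Otherwise, take $a$ in the first set but not in the second. This is witnessed by a set $\Sigma$ of $a$-stuck conditions, a set $\gamma$ of pairs refining $\alpha$, and pairs $(Y_j,0)$ for $j<m$, with $Y_j\subseteq X$. By ($*$), it suffices to show that each $b\le a$ in $\Core(\alpha)$ lies in some $\Core(\alpha\cup\{(Y_j,1)\})$.

Suppose $b$ lies in none of these. For each $j$, this is witnessed by a set $\Sigma_j$ of $b$-stuck conditions, a set $\gamma_j$ of pairs refining $\alpha$, and a set $\delta_j$ of pairs $(Y,1)$ with $Y\subseteq Y_j$. The members of $\Sigma$ are also $b$-stuck. Since $b\in\Core(\alpha)$, some $g\in\cM$ makes all of $\gamma\cup\bigcup_j\gamma_j$ viable and none of $\Sigma\cup\bigcup_j\Sigma_j$ viable. By the choice of the witness for $a$, some $(Y_j,0)$ is not $g$-viable. Then $(Y,1)$ is $g$-viable for every subcopy $Y$ of $Y_j$. In particular, all members of $\delta_j$ are $g$-viable, contrary to the choice of $\Sigma_j$, $\gamma_j$ and $\delta_j$.
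\end{proof}

\begin{lemma}\label{L:side}
There are a color $i$ and a copy $X^*$ with the following property. For every $n$ and all subcopies $X_0,\dots,X_{m-1}$ of $X^*$, there is an $\alpha$ with $\partial^n\Core(\alpha)\ne\emptyset$ that contains, for each $j<m$, a pair $(Y_j,i)$ with $Y_j\subseteq X_j$.
\end{lemma}

\begin{proof}
Suppose not. Let $(X_j)_{j<m}$ witness the failure for color $0$ and the copy $2^{<\omega}$. For each $j$, let $(X_{j,k})_{k<m_j}$ witness the failure for color $1$ and the copy $X_j$. Since cores are upward closed, one sufficiently large $n$ serves for all these failures.

As $Z$ is fair, $\partial^N\Core(\emptyset)\neq\emptyset$ for $N=n\cdot2^{\sum_jm_j}$. Apply Lemma \ref{L:half} to each $X_{j,k}$ in turn. We obtain a set $\alpha$ of pairs $(Y_{j,k},i_{j,k})$, with $Y_{j,k}\subseteq X_{j,k}$, such that $\partial^n\Core(\alpha)\ne\emptyset$. If there is a $j$ with $i_{j,k}=1$ for all $k$, this contradicts the choice of $(X_{j,k})_k$. Otherwise, each $j$ has a $k$ with $i_{j,k}=0$, which contradicts the choice of $(X_j)_j$.
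\end{proof}

Build a descending sequence of $i$-conditions starting from $(0,X^*)$. For each $n$, apply Lemma \ref{L:side} at some stage to the cones of the current condition, obtaining $\alpha_n$, and shrink these cones to the $Y_j$. By ($**$), no later condition is $a$-stuck for any $a\in\Core(\alpha_n)$. By dovetailing, we can therefore force $(\Gamma,a)$ for every $\Gamma$, every $n$ and every $a\in\Core(\alpha_n)$.

Consider the functional that waits for $m$ levels of its oracle and then outputs $0$. It cannot be forced to diverge, so the finite initial parts of our conditions have unbounded height. Their union $G$ is isomorphic to $2^{<\omega}$ and has color $i$. By the definition of forcing, $\Core(\alpha_n)\subseteq\Wide(G\oplus Z)$ for every $n$. So $G\oplus Z$ is fair, which proves Proposition \ref{P:tt1}.
\end{proof}

To pass to pairs, we use the theorem of \cite{ACDMP} that $\HL$ is computably true: every instance, consisting of a forest coded as above and a coloring, computes a solution.

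\begin{proposition}\label{P:tt2}
If $Z$ is fair, then every $Z$-computable instance $f$ of $\TT^2_2$ has a solution $H$ such that $H\oplus Z$ is fair.
\end{proposition}

\begin{proof}
Work in setting (M) with $T=2^{<\omega}$. Let $\hat f$ give $\{\sigma,\tau_0,\tau_1\}$ the color $f(\sigma,\tau_0)$, as in Section \ref{S:intro}. Run the forcing of Theorem \ref{T:stable} for $\hat f$, but replace the demand that $X\oplus Z$ avoid $\cQ$ by the demand that $X,h\in\cM_Z$. Since $\HL$ is computably true, the proof of Lemma \ref{L:space}(2) now gives $Y\in\cM_Z$. Hence Lemma \ref{L:limit} holds for these conditions, with the same proof. The coloring $h^*$ need not be in $\cM_Z$.

Consider a condition $(n,X,h)$, a functional $\Gamma$, and a position $a\in\Wide(Z)$. Suppose first that $\Out(g,p)=\emptyset$ for some $p$ and some $g\in\cH$. For this $p$, such colorings $g$ form a $\Pi^{0,X\oplus Z}_1$ class, so one of them is in $\cM_Z$. Replacing $h$ by its product with $g$ ensures that $\Gamma^{G\oplus Z}(p)$ diverges.

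Otherwise, effective compactness gives a $v\in\cM_Z$ such that $\Out(g,p)$ has a member at most $v(p)$, for all $p$ and all $g\in\cH$. Choose $p$ with $[p,p+v(p)]\subseteq B_a$. Lemma \ref{L:limit} then gives an extension ensuring $\Gamma^{G\oplus Z}(p){\downarrow}\le v(p)$.

Treating all pairs $(\Gamma,a)$ in this way, we obtain a strong subtree $G$ on which $\hat f$ is stable, with $\Wide(G\oplus Z)=\Wide(Z)$. Let $G_0$ consist of the nodes of $G$ indexed by concatenations of $00$ and $01$. If $\sigma\prec\tau$ are in $G_0$, then $\tau\succeq\sigma0$. So for each $\sigma\in G_0$, the color $f(\sigma,\tau)$ is the same for all but finitely many $\tau\succ\sigma$ in $G_0$.

By Proposition \ref{P:tt1}, this limit has a constant value $i$ on some $G_1\subseteq G_0$ with $G_1\cong2^{<\omega}$, such that $G_1\oplus G\oplus Z$ is fair. This join computes a solution $H\subseteq G_1$. Above each node already chosen, search for two incomparable nodes that have color $i$ with all their chosen predecessors.
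\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sep}]
Start from the fair set $\emptyset$. Using Proposition \ref{P:tt2} and the hyperimmune-free basis theorem, build a chain of fair sets that generates an $\omega$-model of $\WKL_0+\TT^2_2$, as in Lemma \ref{L:model}. The instances of Proposition \ref{P:bad} have no solutions in this model.
\end{proof}

\section{Questions}\label{S:q}

The proof of Lemma \ref{L:rank} uses both coordinates of a product, so it does not decide the following.

\begin{question}
Does every $\omega$-model of $\RCA_0+\TT^2_2$ satisfy the restriction of $\PMTT^2$ to a single tree?
\end{question}

Our arguments treat $\PMTT^2$ and $\CSL^1$ alike, and do not separate them from each other.

\begin{question}
Does every $\omega$-model of $\RCA_0+\PMTT^2$ satisfy $\CSL^1$?
\end{question}

In higher dimensions, colorings that depend only on levels can already code the halting problem. One may ask whether this is the only obstacle to enumeration avoidance.

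\begin{question}
Let $n\ge3$, and work in either setting of Section \ref{S:two}. Consider the problem of finding, for a finite coloring of $\cS_n(T)$, a $G\in\cS_\omega(T)$ on which the color of a member of $\cS_n(G)$ depends only on its set of levels. Does this problem admit enumeration avoidance?
\end{question}

\end{document}
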